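\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xo}{x^{\circ}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cl}{cl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Conjugation curvature at every radius]{Conjugation Curvature at Every Radius in Solvable Baumslag-Solitar Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa_r$ be the conjugation curvature of radius $r$ in $BS(1,n)=\langle t,a\mid tat^{-1}=a^n\rangle$ with respect to $\{t,a\}$. We prove that positive and negative curvature each occur with positive density for all $n\ge2$ and all $r\ge1$. For all but finitely many $n$, zero curvature also occurs with positive density at every radius. This removes the bounds on $r$ from theorems of Taback and Walker. The elements of zero curvature are found by the circle method.
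\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Conjugation curvature is a version of Ricci curvature for Cayley graphs, due to Bar-Natan, Duchin and Kropholler \cite{BDK} and modeled on work of Ollivier \cite{O}. It records whether conjugation tends to lengthen or to shorten an element. Write $l$ for word length and $S(r)$ for the sphere of radius $r$ about the identity. For $g\ne e$ put
\[
D_r(g)=\sum_{w\in S(r)}\bigl(l(w^{-1}gw)-l(g)\bigr),
\qquad
\kappa_r(g)=-\frac{D_r(g)}{|S(r)|\,l(g)}.
\]
A set has \emph{positive density} if the proportion of $S(N)$ that it occupies is bounded away from $0$ and $1$ for large $N$.

The radius can matter a great deal. Keisling \cite{K} gave a generating set of the free group for which $\kappa_1$ vanishes on a positive proportion of large balls. He also proved that in a non-elementary hyperbolic group $\kappa_r$ is negative outside a finite set once $r$ is large. In the Heisenberg group, on the other hand, each of the three signs occupies a positive proportion of large balls. This is shown for $r=1$ in \cite{BDK} and for every $r$ by Kropholler and Mallery \cite{KM}.

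For the solvable Baumslag-Solitar groups
\[
BS(1,n)=\langle t,a\mid tat^{-1}=a^n\rangle,\qquad n\ge2,
\]
with generators $\{t,a\}$, the strongest results we know of are those of Taback and Walker \cite{TW}. They obtain a positive density of elements with $\kappa_r>0$ when $r=1$, with $\kappa_r=0$ when $r\le\max(1,\lfloor n/4\rfloor-1)$, and with $\kappa_r<0$ when $r\le\max(1,\lfloor n/2\rfloor-2)$. In any one group this covers finitely many radii. We prove the following.
\begin{itemize}
\item For every $n\ge2$ and every $r\ge1$, the sets $\{\kappa_r>0\}$ and $\{\kappa_r<0\}$ have positive density (Theorem~\ref{thm:signs}).
\item There is an absolute constant $n_0$ such that $\{\kappa_r=0\}$ has positive density for every $n\ge n_0$ and every $r\ge1$ (Theorem~\ref{thm:zero}).
\item There is an absolute constant $c_1>0$ such that, once $n$ and $r$ are both large, $\{D_r=b\}$ has positive density for every integer $b$ with $|b|\le c_1r|S(r)|$, provided $b$ is even when $n$ is odd (Theorem~\ref{thm:values}).
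\end{itemize}
The range in the last statement is optimal up to the value of $c_1$, since $|D_r|\le2r|S(r)|$. The parity condition is necessary, since for odd $n$ the relator has even length. We have not computed $n_0$. For $n<n_0$, we do not settle whether zero curvature has positive density beyond the range of \cite{TW}.

As in \cite{TW}, we fix the two ends of an element and let its middle vary. Then $D_r(g)=F(x)+F(x')$, where $x,x'\in\Z[1/n]$ describe the ends and $F$ is an explicit sum over $S(r)$. An averaging argument shows that $F$ takes both signs. Zero curvature is harder, because exponentially many terms must cancel exactly. Taback and Walker use the repeated digit $\lfloor n/4\rfloor$, which works while $r$ is too small to cause carries. We start from the same digits and perturb them at random in two ways. Digits far from position $0$ spread the values of $F$ almost evenly. Digits near position $0$ interact through long carries, and this makes the Fourier transform of the distribution of $F$ decay. Combining almost full dimension with a small amount of Fourier decay is an idea of Shmerkin \cite{S} from the study of Bernoulli convolutions; see also \cite{SS}.

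Sections~\ref{sec:model} and~\ref{sec:digits} express word length in terms of digits. Section~\ref{sec:growth} counts elements of a sphere with prescribed digits. The theorems are proved in Section~\ref{sec:curv}, with three technical proofs postponed to Section~\ref{sec:tech}.

\section{A model for solvable Baumslag-Solitar groups}\label{sec:model}

Identify $BS(1,n)$ with $\Z[1/n]\rtimes\Z$, where $(x,m)(x',m')=(x+n^mx',m+m')$, $a=(1,0)$ and $t=(0,1)$. Then
\begin{equation}\label{eq:conj}
(y,j)^{-1}(x,m)(y,j)=\bigl(n^{-j}(x-y+n^my),\,m\bigr).
\end{equation}
The automorphism $(y,j)\mapsto(-y,j)$ preserves word length.

For $x\in\Z[1/n]$ and $R\in\Z\cup\{\infty\}$, let $\nm{x}_R$ be the least value of $\sum|c_i|$ over finite expansions $x=\sum_{i\le R}c_in^i$ with $c_i\in\Z$. We call $\nm x=\nm x_\infty$ the \emph{weight} of $x$. It is subadditive, and $\nm{\pm nx}=\nm x$. An optimal expansion has $|c_i|<n$ for $i<R$, since otherwise a carry into position $i+1$ lowers the sum.

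The next lemma is a form of the known description of geodesics \cite{EH,TW}.

\begin{lemma}\label{lem:length}
Let $g=(x,m)$, and let $L\le\min(0,m)$ be maximal with $x\in n^L\Z$. Then
\[
l(g)=\min_{R\ge\max(0,m)}\bigl(\nm x_R+2R\bigr)-2L-|m|,
\]
and the minimum is attained at some $R$ with $|x|<2n^{R+1}$.
\end{lemma}

\begin{proof}
The letters $t^{\pm1}$ of a word for $g$ trace a walk in $\Z$ from $0$ to $m$, and a letter $a^{\pm1}$ read at height $i$ contributes $\pm n^i$ to $x$. The walk must reach $L$, and an optimal expansion uses no position below $L$. The shortest walk from $0$ to $m$ covering $[L,R]$ has $2(R-L)-|m|$ steps. This gives the formula. For the largest optimal $R$ we have $|c_R|<2n$, since otherwise carrying $2$ into position $R+1$ saves $2n-2\ge2$. Hence $|x|<2n^{R+1}$.
\end{proof}

\section{Digit expansions and word length}\label{sec:digits}

\subsection{Cutting an expansion}
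Let $p\in\Z$, $\theta\in\Z[1/n]\cap[0,1]$ and $0\le R\le\infty$. In an optimal expansion of $p+\theta$, the negative positions contribute less than $1$ in absolute value. Therefore
\begin{equation}\label{eq:cut}
\nm{p+\theta}_R=\min\bigl(\nm p_R+\nm\theta_{-1},\ \nm{p+1}_R+\nm{1-\theta}_{-1}\bigr).
\end{equation}
In particular, for integers $0\le d\le n$,
\begin{equation}\label{eq:last}
\nm{np+d}=\min\bigl(\nm p+d,\ \nm{p+1}+n-d\bigr).
\end{equation}

Let $\cl(s)=\max(-1,\min(1,s))$. Given $x\in\Z[1/n]$ and $i\in\Z$, write $n^{-i}x=p_i+\theta_i$ with $p_i\in\Z$ and $0\le\theta_i<1$. The \emph{ordinary digit} $d_i\in\{0,\dots,n-1\}$ is the residue of $p_i$ modulo $n$. Put
\[
f_i=2d_i-n+1,\qquad
\sigma_i=\cl\bigl(\nm{\theta_i}_{-1}-\nm{1-\theta_i}_{-1}\bigr),\qquad
\tau_i=\nm{p_i+1}-\nm{p_i}.
\]
The two sides of a cut interact only through $\sigma_i,\tau_i\in\{-1,0,1\}$.

\begin{lemma}\label{lem:cut}
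We have $\sigma_{i+1}=\cl(\sigma_i+f_i)$ and $\tau_i=\cl(\tau_{i+1}-f_i)$. Moreover, there is a function $\chi$ such that
\[
\nm x=\nm{p_i}+\chi(\theta_i)+\min(\sigma_i,\tau_i).
\]
\end{lemma}

\begin{proof}
The recursion for $\tau$ follows by subtracting \eqref{eq:last} for $d=d_i$ from \eqref{eq:last} for $d=d_i+1$. Let $\delta=\nm{\theta_i}_{-1}-\nm{1-\theta_i}_{-1}$. By \eqref{eq:cut} with $R=0$,
\begin{align*}
\nm{\theta_{i+1}}_{-1}-\nm{1-\theta_{i+1}}_{-1}
&=\nm{d_i+\theta_i}_0-\nm{d_i-n+\theta_i}_0\\
&=2d_i-n+\min(\delta,1)-\min(\delta,-1)=f_i+\sigma_i.
\end{align*}
Finally, \eqref{eq:cut} gives $\nm x=\nm{p_i}+\nm{1-\theta_i}_{-1}+\min(\delta,\tau_i)$, and $\min(\delta,\tau_i)=\min(\sigma_i,\tau_i)+\min(\delta+1,0)$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $p\in\Z$ and $\theta\in\Z[1/n]$, with $|\theta|<n^{-2}$ or $|\theta|\le\frac12-\frac3{2n}$. Then $\nm{p+\theta}_R=\nm p_R+\nm\theta$ for $0\le R\le\infty$.
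\end{lemma}

\begin{proof}
We may assume $\theta\ge0$. The digits of $\theta$ satisfy $f_{-2},f_{-1}\le-1$ in the first case and $f_{-1}\le-2$ in the second. Thus $\sigma_0=-1$, and the first term in \eqref{eq:cut} is the minimum. Taking $p=0$ and $R=\infty$ shows that $\nm\theta_{-1}=\nm\theta$.
\end{proof}

We often use this lemma in the following form. Suppose that $n\ge100$, that $|c_i|\le2n$ for all $i$, and that $|c_j-bn|\le n/2-5$ for some $b\in\{0,1\}$. Then
\begin{equation}\label{eq:split}
\Bigl\lVert\sum_i c_in^i\Bigr\rVert=\Bigl\lVert\sum_{i\le j}c_in^i-bn^{j+1}\Bigr\rVert+\Bigl\lVert\sum_{i>j}c_in^i+bn^{j+1}\Bigr\rVert .
\end{equation}
Under these hypotheses we say that the sum \emph{splits after $j$}.

\subsection{Minimal expansions}
Call a sequence of integers $(y_i)$ \emph{admissible} if $|y_i|\le n/2$ for all $i$, and $y_i=\pm n/2$ implies $0\le\pm y_{i+1}<n/2$. By a theorem of Heuberger and Prodinger \cite{HP} (see also Nathanson \cite{N}), every integer $y$ has a unique finite admissible expansion $y=\sum y_in^i$, and $\nm y=\sum|y_i|$. By scaling, the same holds in $\Z[1/n]$.

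We call the $y_i$ the \emph{digits} of $w=(y,k)$. Let $[L,R]$ be the smallest interval containing $0$, $k$ and all $i$ with $y_i\ne0$, and put
\[
\Lambda(w)=\sum_i|y_i|+2(R-L)-|k|.
\]

\begin{lemma}\label{lem:Lambda}
Let $n\ge100$. Then $0\le\Lambda(w)-l(w)\le2$. This difference is zero if $R=\max(0,k)$, or if $|y_i|\le n/4$ for all $i$. If $2\le|y_i|\le n/4$ for some $i$, it depends only on the sequence $(y_{i+1},y_{i+2},\dots)$ and on whether $R=\max(0,k)$.
\end{lemma}

\begin{proof}
If $R=\max(0,k)$, then $\Lambda=l$ by Lemma~\ref{lem:length}. Otherwise $y_R\neq0$, so $|y|\ge0.4n^R$, and the minimum in that lemma is attained at $R$ or $R-1$. Thus
\[
\Lambda(w)-l(w)=\max\bigl(0,\ 2+\nm y-\nm y_{R-1}\bigr)\le2.
\]
If $|y_R|\ge2$ or $|y_{R-1}|\le n/4$, then $|y|\ge0.7n^R$. An expansion realizing $\nm y_{R-1}$ then has $|c_{R-1}|\ge0.7n-1$, so a carry saves at least $2$ and $\Lambda=l$. This proves the second assertion, and the third when $i\ge R-1$. When $i\le R-2$, Lemma~\ref{lem:split} shows that the digits at positions up to $i$ do not affect $\nm y-\nm y_{R-1}$.
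\end{proof}

\section{Growth and digit counts}\label{sec:growth}

The middles of our elements come from the sets
\[
P_N=\{(\xi,k)\in\Z^2: k\ge0,\ |\xi|\le n^k,\ \nm\xi+k=N\}.
\]
The following is a variant of a comparison made in \cite{TWg}.

\begin{lemma}\label{lem:middle}
Let $n\ge2$ and $b\ge0$. There is $c>0$ with $|P_{N-b}|\ge c|S(N)|$ for all large $N$.
\end{lemma}

\begin{proof}
Increasing $k$ shows that $|P_N|$ is nondecreasing. By Lemma~\ref{lem:split}, the maps $(\xi,k)\mapsto(n^3\xi\pm1,k+4)$ give $|P_{N+5}|\ge2|P_N|$. Let $g=(x,m)\in S(N)$ with $m\ge0$. Take $L,R$ as in Lemma~\ref{lem:length}, and put $u=-L$ and $v=R-m$. Then $(n^ux,R+u+2)$ lies in $P_{N'}$ for some $N'\le N+2-u-v$, and together with $u,v$ it determines $g$. Inversion deals with $m<0$, so
\[
|S(N)|\le2\sum_{j\ge0}(j+1)^2|P_{N+2-j}|=O(|P_{N+2}|).
\]
Now use $|S(N)|\le4^{b+2}|S(N-b-2)|$.
\end{proof}

In the rest of this section $n\ge100$, and $c,C$ denote positive \emph{absolute} constants. The \emph{cost} of a finite string of integers is its length plus the sum of the absolute values of its entries. Let $m_s$ be the number of admissible strings of cost $s$.

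Joining two strings by a zero gives $m_{s+s'+1}\ge m_sm_{s'}$. On the other hand, $m_{s+1}$ counts the words $a^{y_1}t\cdots ta^{y_j}$ of length $s$ with admissible exponents. These are closed under taking subwords, so $m_{s+s'+1}\le m_{s+1}m_{s'+1}$. By Fekete's lemma there is $\lambda=\lambda(n)\le3$ with
\begin{equation}\label{eq:ms}
\lambda^{s-1}\le m_s\le\lambda^{s+1}.
\end{equation}
Strings with entries in $[-4,4]$ show that $\lambda\ge2.3$, because $z(1+2z+\dots+2z^4)>1$ at $z=1/2.3$.

\begin{lemma}\label{lem:pattern}
\begin{enumerate}
\item Let $0\le i\le j$. Prescribe digits $y_{-i},\dots,y_j$, with $y_{-i}\ne0$ if $i>0$ and $y_j\ne0$ if $j>0$. Put $s=\sum_{h=-i}^j|y_h|+2i+j$. At most $C\lambda^d$ elements have these digits and $\Lambda\le s+d$. There are none if $d<0$. If $d=0$ and $i<j$, the only possibility has $k=j$ and all other digits zero.
\item We have $|S(r)|\le C\lambda^r$. For all $i$ and $d$, at most $C\lambda^{r-|d|}$ elements of $S(r)$ have $y_i=d$.
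\end{enumerate}
\end{lemma}

\begin{proof}
An element in (1) is determined by $k$, its lower string on $[L,-i)$ and its upper string on $(j,R]$. The number $\Lambda-s$ is the total cost of these strings plus $R-L-|k|-i$. For $k\ge0$, the last quantity is $R-k$ plus the length of the lower string. For $k<0$, it is $(k-L)+(j-i)$ plus the length of the upper string. The claims about $d\le0$ follow.

Let $m'_s$ count the strings whose cost and length add up to $s$. Then $\sum m'_s2^{-s}\le\sum_\ell(3/4)^\ell=4$. So the number of elements is at most
\[
2\sum_{s_1+s_2+s_3\le d}m_{s_1}m'_{s_2}\le C\lambda^d .
\]
Taking $i=j=0$ and summing over $y_0$, at most $C\lambda^N$ elements have $\Lambda\le N$. This gives (2), since replacing a digit $d$ by $0$ preserves admissibility and lowers $\Lambda$ by at least $|d|$.
\end{proof}

For $i\ge1$, let $\Omega(r,i)$ be the set of elements of $S(r)$ with $y_i=2$, and let $\omega(r,i)=|\Omega(r,i)|$.

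\begin{lemma}\label{lem:omega}
\begin{enumerate}
\item For $|d|\ge2$, the number of elements of $S(r)$ with $y_i=d$ is at most $\sum_{h=0}^4\omega(r-|d|+h,i)$. If also $|d|\le n/4$, it equals $\omega(r-|d|+2,i)$.
\item $\omega(r+3,i)\ge2\omega(r,i)$.
\item $\omega(r,i)\ge c\lambda^r$ if $r\ge C$ and $2\le i\le r/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), assume $d>0$ by symmetry, replace $d$ by $2$, and apply Lemma~\ref{lem:Lambda}. For (2), add a digit $\pm1$ at position $L-1$ and apply the same lemma.

For (3), at most $2^r\sum_{\ell<r/4}(3/2)^\ell\le3(2.22)^r$ strings of cost $r-4$ have length less than $r/4$. By \eqref{eq:ms}, at least $c\lambda^r$ admissible strings of this cost remain. In each, insert $0,2$ after the first $i-2$ entries, and place the result at positions $1,\dots,k$. This gives distinct elements $(y,k)\in\Omega(r,i)$.
\end{proof}

Let $Z(z)=\sum_{d\in\Z}z^{|d|}=(1+z)/(1-z)$. For $0<\beta<1$, define $z=z(\beta)\in(0,1)$ and $q=q(\beta)$ by
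\[
\frac{2z}{1-z^2}=\min\Bigl(1,\frac{1-\beta}\beta\Bigr),\qquad q=zZ(z).
\]
For $\beta\le1/2$ we have $z=\sqrt2-1$ and $q=1$. On $[1/2,1)$ both functions decrease continuously and strictly to $0$.

\begin{lemma}\label{lem:ratio}
For fixed $0<\zeta<\sqrt2-1$, we have $\omega(r,i)=O_\zeta(\zeta^{i-r}Z(\zeta)^i)$. Moreover, as $\min(n,r)\to\infty$,
\[
\frac{\omega(r-1,i)}{\omega(r,i)}=z(i/r)+o(1),\qquad
\frac{\omega(r,i+1)}{\omega(r,i)}=q(i/r)+o(1),
\]
uniformly for $i/r$ in compact subsets of $(0,1)$.
\end{lemma}

The proof is given in Section~\ref{sec:ratio}.

\section{Conjugation curvature in $BS(1,n)$}\label{sec:curv}

\subsection{Sets of positive density}
Fix $n\ge2$ and $r\ge1$. For $x\in\Z[1/n]$, define
\[
F(x)=\sum_{(y,j)\in S(r)}\bigl(\nm{x+y}-\nm x\bigr).
\]

\begin{proposition}\label{prop:ends}
For all $x,x'\in\Z[1/n]$, the proportion of $g\in S(N)$ with $D_r(g)=F(x)+F(x')$ is bounded away from $0$ for large $N$.
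\end{proposition}

\begin{proof}
Choose $K\geq 0$ so that $x-y$ and $x'+y$ lie in $n^{-K}\Z\cap[-n^K,n^K]$ for all $w=(y,j)\in S(r)\cup\{e\}$. Let $M=K+r+10$. For $(\xi,k)\in\bigcup_NP_N$, put $m=k+2M$ and
\[
X_y=n^{-M}+(x-y)+n^M\xi+n^m(x'+y)+n^{m+M}.
\]
Let $g=(X_0,m)$. By \eqref{eq:conj}, $w^{-1}gw=(n^{-j}X_y,m)$.

Apply Lemma~\ref{lem:length} to this conjugate. We have $L=-M-j$. Since $X_y>n^{m+M}/2$, we need only consider $R=m+M-j+h$ with $h\ge-2$. Consecutive summands of $X_y$ are at least ten positions apart, so Lemma~\ref{lem:split} gives
\[
\nm{n^{-j}X_y}_R=1+\nm{x-y}+\nm\xi+\nm{x'+y}+\nm1_h.
\]
The terms in $j$ cancel in the length formula, leaving
\[
l(w^{-1}gw)=\nm{x-y}+\nm{x'+y}+\nm\xi+k+b,
\]
where $b=1+6M+\min_{h\ge-2}(\nm1_h+2h)$. Summing over $w$ and using the symmetry $y\mapsto-y$, we get $D_r(g)=F(x)+F(x')$. Taking $w=e$ shows that $(\xi,k)\mapsto g$ injects $P_{N-b-\nm x-\nm{x'}}$ into $S(N)$. Apply Lemma~\ref{lem:middle}.
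\end{proof}

\subsection{Elements with positive and negative conjugation curvature}

\begin{theorem}\label{thm:signs}
For all $n\ge2$ and $r\ge1$, the sets $\{\kappa_r>0\}$ and $\{\kappa_r<0\}$ have positive density in $BS(1,n)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:ends} with $x'=x$, it suffices to show that $F$ takes both signs. We have $F(0)=\sum\nm y>0$, since $at^{r-1}\in S(r)$.

Let $I_M=n^{-r}\Z\cap[0,n^M)$. For $(y,j)\in S(r)$ we have $y\in n^{-r}\Z$. So $I_M+y$ and $I_M$ differ in a number of points that is bounded independently of $M$, and each such point has weight $O(M)$. Hence $\sum_{x\in I_M}F(x)=O(M)$. By Lemma~\ref{lem:split}, there is $K$ such that $F=F(0)$ on $n^K\Z$. These points contribute $n^{M-K}F(0)$ to the sum. For large $M$, some other term must be negative.
\end{proof}

Every level set of $D_r$ is disjoint from one of these two sets. So the sets in Proposition~\ref{prop:ends} all have positive density.

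\subsection{Elements with zero conjugation curvature}
Put $\gamma=2$ if $n$ is odd and $\gamma=1$ if $n$ is even. The function $F$ takes values in $\gamma\Z$. Indeed, for odd $n$ we have $\nm x\equiv x$ modulo $2\Z[1/n]$, so the terms for $y$ and $-y$ have an even sum.

\begin{theorem}\label{thm:zero}
There is $n_0$ such that $\{\kappa_r=0\}$ has positive density in $BS(1,n)$ for all $n\ge n_0$ and all $r\ge1$.
\end{theorem}

For large $r$ we prove more.

\begin{theorem}\label{thm:values}
There are absolute constants $n_1$ and $c_1>0$ with the following property. If $n,r\ge n_1$, then $\{D_r=b\}$ has positive density in $BS(1,n)$ for every $b\in\gamma\Z$ with $|b|\le c_1r|S(r)|$.
\end{theorem}

From now on $n\ge100$, and $o(1)$ refers to $\min(n,r)\to\infty$. Call a digit \emph{small} if its absolute value is at most $n/10$. The nonzero digits of elements of $S(r)$ lie at positions $|i|\le r+2$. Let
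\[
\xo=\sum_{|i|\le r+4}\lfloor n/4\rfloor\,n^i .
\]
We will modify $\xo$ by replacing some of its coefficients with other integers in $[0,n]$. If such a modification $x$ still has coefficient $\lfloor n/4\rfloor$ at $j$, and $y_j$ is small, then $x+y$ splits after $j$. A modification $\xo+u$ is \emph{inner} if it affects only positions $|i|\le r/16$. A modification $\xo+v$ is \emph{outer} if it affects only positions $r/8\le i\le r$.

\begin{lemma}\label{lem:neutral}
\begin{enumerate}
\item If $r+2\le n/10$, then $F(\xo)=0$.
\item If $x$ is a modification at positions $|i|\le K$, then $|F(x)|\le C(K+o(r))\lambda^r$, with $C$ absolute.
\item If $n$ and $r$ are large, $\xo+u$ is inner and $\xo+v$ is outer, then
\[
F(\xo+u+v)=F(\xo+u)+F(\xo+v)-F(\xo).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) all digits are small. Splitting after every position gives $\nm{\xo+y}-\nm{\xo}=\sum y_i$, and these terms cancel under $y\mapsto-y$.

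For (2), obtain $y'$ from $y$ by erasing the digits at positions $|i|\le K+1$ and all digits that are not small. Again $\nm{x+y'}-\nm x=\sum y'_i$, and these terms cancel. So $|F(x)|\le\sum_{S(r)}\nm{y-y'}$. By Lemma~\ref{lem:pattern}(2), this is at most $C(K+1+rn\lambda^{-n/10})\lambda^r$.

For (3), note that $\sum|y_i|\le r+2$, so some $y_j$ with $r/16<j<r/8$ is small. Splitting after $j$ separates the effects of $u$ and $v$ on $\nm{\xo+u+v+y}$. The same applies to $y=0$.
\end{proof}

The next two propositions are proved in Sections~\ref{sec:outer} and~\ref{sec:inner}. Write $\ee(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$.

\begin{proposition}\label{prop:outer}
There are absolute constants $c_0,\epsilon_0\in(0,1)$ such that the following holds, with $B=c_0r\lambda^r$. Let $\delta>0$, and let $n$ and $r$ be large in terms of $\delta$. Then one can measurably assign an outer modification $\xo+v$ to each $U\in[-B,B]$ so that $V=F(\xo+v)-F(\xo)$ satisfies:
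\begin{enumerate}
\item $|V-U|\le Be^{-\epsilon_0r}$;
\item every level set of $V$ has Lebesgue measure at most $e^{\delta r}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:inner}
There are absolute constants $C,\eta>0$ such that for large $n$ and $r$ there is a random inner modification $\xo+u$ with $|F(\xo+u)|\le B/4$ and
\[
\bigl|\E\,\ee(\alpha F(\xo+u))\bigr|\le C(|\alpha|\lambda^r)^{-\eta}\qquad\text{for }0<|\alpha|\le\frac1{2\gamma}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Since $|S(r)|\le C\lambda^r$, it suffices to treat $b\in\gamma\Z$ with $|b|\le B/4$. Take $\delta=\eta\epsilon_0/6$. Let $U,U'$ be uniform on $[-B,B]$, and let $v,v'$ and $V,V'$ be given by Proposition~\ref{prop:outer}. Take $u$ as in Proposition~\ref{prop:inner}, with $u,U,U'$ independent. Put $W=F(\xo+u)+F(\xo)-b$. By Lemma~\ref{lem:neutral}, we have $|W|\le3B/4$ and
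\[
W+V+V'=F(\xo+u+v)+F(\xo+v')-b.
\]
By Proposition~\ref{prop:ends}, it is enough to show that
\[
\PP(W+V+V'=0)=\gamma\int_{|\alpha|\le1/(2\gamma)}\E\,\ee(\alpha W)\,\bigl(\E\,\ee(\alpha V)\bigr)^2\,d\alpha
\]
is positive.

Let $Q=e^{\epsilon_0r/3}$ and $\phi(\alpha)=\E\,\ee(\alpha U)=\sin(2\pi B\alpha)/(2\pi B\alpha)$. For $|\alpha|\le Q/B$, we have $\E\,\ee(\alpha V)=\phi(\alpha)+O(Q^{-2})$. Also $\int_{|\alpha|>Q/B}\phi^2=O(1/(QB))$. So the integral over $|\alpha|\le Q/B$ equals
\[
\int_\R\E\,\ee(\alpha W)\,\phi(\alpha)^2\,d\alpha+O\Bigl(\frac1{QB}\Bigr)
=\E\,\frac{2B-|W|}{4B^2}+o\Bigl(\frac1B\Bigr),
\]
by Fourier inversion for the density of $U+U'$. The main term is at least $1/(4B)$.

By Parseval's identity,
\[
\gamma\int_{|\alpha|\le1/(2\gamma)}|\E\,\ee(\alpha V)|^2\,d\alpha=\sum_m\PP(V=m)^2\le\frac{e^{\delta r}}{2B}.
\]
So the range $|\alpha|>Q/B$ contributes at most $C(Q/(c_0r))^{-\eta}e^{\delta r}/B$. This is $o(1/B)$ by the choice of $\delta$.
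\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $n_0=\max(100,10(n_1+2))$. If $r\ge n_1$, take $b=0$ in Theorem~\ref{thm:values}. If $r<n_1$, then $F(\xo)=0$ by Lemma~\ref{lem:neutral}(1), and Proposition~\ref{prop:ends} applies.
\end{proof}

\section{Technical lemmas}\label{sec:tech}

\subsection{Ratios of digit counts}\label{sec:ratio}
We find the typical digit frequencies and then count local changes in two ways, as in Kesten's ratio theorem for self-avoiding walks \cite{Ke}.

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
Let $p_\zeta(d)=\zeta^{|d|}/Z(\zeta)$, a probability distribution on $\Z$ under which $|d|$ has mean $2\zeta/(1-\zeta^2)$. Suppose $\zeta<\sqrt2-1$, so that $Q=\zeta Z(\zeta)<1$. Fix $L\le0$, $R\ge i$, $k\in[L,R]$ and a set $E\subset\Z^{i-1}$. The sum of $\zeta^{\Lambda(w)}$ over elements with these $L,R,k$ and with $(y_1,\dots,y_{i-1})\in E$ is at most
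\[
Z(\zeta)\,Q^{R-L}\zeta^{R-L-|k|}\,p_\zeta^{\otimes(i-1)}(E).
\]
Summing over $L,R,k$, the number of elements of $\Omega(r,i)$ with digits in $E$ is
\begin{equation}\label{eq:upper}
O_\zeta\bigl(\zeta^{-r}Q^i\,p_\zeta^{\otimes(i-1)}(E)\bigr).
\end{equation}
This proves the first assertion. If $k\le(1-\epsilon)i$, with $0<\epsilon<1$, then $R-L-|k|\ge\epsilon i$. So restricting to such $k$ gains a factor $\zeta^{\epsilon i}$ in \eqref{eq:upper}.

For the ratios, it suffices to consider sequences with $n,r\to\infty$ and $i/r\to\beta\in(0,1)$. Let $z=z(\beta)$, $q=q(\beta)$ and $\beta^*=\max(\beta,1/2)$. We claim that
\begin{equation}\label{eq:lower}
\omega(r,i)\ge z^{-r}q^ie^{-o(r)}.
\end{equation}
Fix $D$, and let $p'$ be $p_z$ conditioned on $|d|\le D$. Under $p'$, the mean of $|d|$ is strictly less than $(1-\beta^*)/\beta^*$. So strings in $[-D,D]$ of length $\max(i,\lceil r/2\rceil)$ with frequencies $p'+o(1)$ are eventually admissible and have cost at most $r-2$. Overwrite the $i$th entry by $2$, pad with zeros to cost $r$, and place the result at positions $1,\dots,k$. This is a boundedly many-to-one map into $\Omega(r,i)$. By Stirling's formula, and letting $D\to\infty$, we find that $\liminf r^{-1}\log\omega(r,i)$ is at least $\beta^*$ times the entropy of $p_z$. That product is $\log(1/z)+\beta^*\log q$. Since $q=1$ when $\beta\ne\beta^*$, this proves \eqref{eq:lower}.

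Fix $\epsilon$ and a digit $d$. For $\zeta$ near $z$, Hoeffding's inequality shows that the strings in which the frequency of $d$ differs from $p_z(d)$ by more than $\epsilon$ have $p_\zeta^{\otimes(i-1)}$-measure $O(e^{-\epsilon^2i/2})$. Compare \eqref{eq:upper} and \eqref{eq:lower}, taking $\zeta<z$ close enough to $z$ in terms of $\epsilon$. It follows that for a uniformly random element of $\Omega(r,i)$, the frequency of $d$ on $[1,i-1]$ tends to $p_z(d)$ in probability, and $\min(k,i)/i$ tends to $1$.

Call $j\in[1,i-1]$ \emph{free} if $|y_{j-1}|<n/2$. The proportion of free positions also tends to $1$ in probability. Changing a digit $0$ to $1$ at a free position is a bijection between elements of $\Omega(r-1,i)$ with a marked free $0$ and elements of $\Omega(r,i)$ with a marked free $1$. Here Lemma~\ref{lem:Lambda} shows that the length changes by exactly $1$. Hence
\[
\omega(r-1,i)\,p_z(0)\sim\omega(r,i)\,p_z(1),
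\]
which gives the first ratio.

Next, at a free position $j\le k$, insert a zero, shifting the digits from $j$ onward up by one and increasing $k$ by one. This matches elements of $\Omega(r-1,i)$ so marked with elements $(y',k')\in\Omega(r,i+1)$ having a marked free $0$ at some $j\le\min(i,k')-1$. Hence $\omega(r-1,i)\sim\omega(r,i+1)p_z(0)$. So the second ratio tends to $zZ(z)=q$.
\end{proof}

\subsection{Outer modifications}\label{sec:outer}
We first find the effect of changing one coefficient. Put
\[
A^+(z)=\sum_{j\ge1}2j\,z^{j-1},\qquad A^-(z)=\sum_{j\ge1}(2j+\gamma-2)z^{j-1}.
\]
Both are at least $1$.

\begin{lemma}\label{lem:move}
Fix an integer $b\ge1$. Let $x$ be a modification of $\xo$ with coefficients $x_{i-1}=x_i=x_{i+1}=\lfloor n/4\rfloor$, and let $z=z(i/r)$. Replacing $x_i$ by $b$ (upper sign) or by $\lceil n/2\rceil-b$ (lower sign) changes $F(x)$ by
\[
\pm(1+o(1))\,A^\pm(z)\,z^{b-1}\omega(r,i).
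\]
This is uniform in $x$ and for $i/r$ in compact subsets of $(0,1)$.
\end{lemma}

\begin{proof}
Suppose that $y_{i-1}$, $y_i=d$ and $y_{i+1}$ are small. Split after $i-1$ and $i+1$, and apply \eqref{eq:last} to the middle piece. This shows that $\nm{x+y}-\nm x$ depends on $x_i$ only through the summand $\psi(x_i+d)-\psi(x_i)$, where $\psi(c)=\min(|c|,n+1-c)$. For $x_i=\lfloor n/4\rfloor$, $b$ and $\lceil n/2\rceil-b$, the summand is respectively
\[
d,\qquad d+2\max(0,-d-b),\qquad d-\max(0,2(d-b)+\gamma-2).
\]
For fixed $j\ge1$, Lemmas~\ref{lem:omega}(1) and~\ref{lem:ratio} show that $(1+o(1))z^{b+j-2}\omega(r,i)$ elements have $y_i=b+j$, and as many have $y_i=-b-j$. Summing over $j$ gives the stated expression, once the tails are controlled.

By Lemmas~\ref{lem:omega} and~\ref{lem:ratio}, for $|h-i|\le1$ and $|d|\ge2$ the number of elements with $y_h=d$ is $O(2^{-|d|/3}\omega(r,i))$. This justifies the summation. It also shows that only $O(2^{-n/30}\omega(r,i))$ elements fail our smallness assumption. Each of them introduces an error $O(n)$, so their total is negligible.
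\end{proof}

We call such a replacement a \emph{move} at $i$.

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
We make at most one move at each even position, so Lemma~\ref{lem:move} always applies. We keep track of a remainder $\rho$. It starts at $U$, and after each move we subtract from it the resulting change in $F$. Every choice below is the first available one in a fixed order, so the procedure is measurable.

Define $\beta_1>1/2$ by $q(\beta_1)=0.9$; then $z(\beta_1)>1/3$. We will choose a small $\delta_1<1-\beta_1$, then an integer $J$, a small $\delta_2$ and an integer $P$, in this order and in terms of $\delta$ alone. Let $i_0$ be the largest even integer at most $r/4$, and put
\[
i_s=i_0+2Ps,\qquad M_s=\omega(r,i_s).
\]
Let $s_*$ be the first index with $i_{s_*}\ge(1-\delta_1)r$. In the first part of Lemma~\ref{lem:ratio}, take $\zeta$ small and then $\delta_1$ small. This ensures that $2M_{s_*}\le e^{\delta r/2}$ for large $r$.

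\smallskip\noindent\textbf{Step 1: the first reduction.}
There are at least $r/17$ even positions in $[r/8,i_0]$. At each of them $2c\lambda^r\le\omega(r,i)\le C\lambda^r$, with $c$ and $C$ absolute, and Lemma~\ref{lem:ratio} gives $M_1\ge c\lambda^r$. Since $z>1/3$, each position offers moves of both signs, with $b$ bounded, whose size lies between $c\lambda^r/4$ and $c\lambda^r$. While $|\rho|>M_1$, such a move lowers $|\rho|$ by at least $c\lambda^r/4$. So with $c_0=\min(1/2,c/68)$, we reach $|\rho|\le M_1$.

\smallskip
For $1\le s<s_*$, \emph{block $s$} consists of the positions $i_s-2j$ with $0\le j<P$. We use it to pass from $|\rho|\le M_s$ to $|\rho|\le M_{s+1}$, and we leave the block as soon as this is achieved. Put $\beta=i_s/r$, $z=z(\beta)$ and $q=q(\beta)$. Then $M_{s+1}=(q^{2P}+o(1))M_s$. Up to factors $1+o(1)$, the moves at $i_s-2j$ have the \emph{nominal sizes}
\[
A^\pm(z)\,q^{-2j}z^{b-1}M_s,\qquad b\ge1.
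\]
The largest of these is at least $M_s$. We only use sizes above $M_{s+1}/3$, so $b$ is bounded in terms of $P$ and $\delta_1$.

\smallskip\noindent\textbf{Step 2: blocks with $\beta\le\beta_1$.}
Every position offers a nominal size in $(|\rho|/3,|\rho|]$. So each move multiplies $|\rho|$ by at most $0.7$. Since $0.7<0.81\le q^2$, the block achieves its aim.

\smallskip\noindent\textbf{Step 3: good blocks.}
Let $I=[\beta_1,1-\delta_1]$ and $\ell=\log(1/z)$. Choose an even $J$ with $\log J>25\ell\log(1/q)$ throughout $I$. Call $\beta\in I$ \emph{good} if the points
\[
2j\,\frac{\log q}{\log z}\pmod 1,\qquad 0\le j<P,
\]
have discrepancy less than $1/(6J\ell)$ with respect to arcs. This is an open condition on $\beta$. The function $\log q/\log z=1-\log Z(z)/\ell$ is strictly monotone on $I$, so it is irrational outside a countable set. By Weyl's equidistribution theorem, for large $P$ the closed set of $\beta\in I$ that are not good has measure less than $\delta_2$. For large $r$, at most $\delta_2r/(2P)$ blocks then have $\beta>\beta_1$ and are not good. We call these \emph{bad}.

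In a good block we make moves in pairs, both with the sign of $\rho$. Divide $[|\rho|/3,2|\rho|/3)$ into $J$ equal half-open cells. Say that a position \emph{serves} a cell if it offers a nominal size in that cell. Each position serves at most one cell, since $z<1/2$. Each cell has logarithmic length at least $1/(2J)$, so it is served by at least $P/(3J\ell)$ positions.

As long as fewer than $P/(6\ell)$ positions have been used, more than half of the cells are therefore served by unused positions. Two of these cells are symmetric about $|\rho|/2$. The corresponding nominal sizes add up to within $|\rho|/(3J)$ of $|\rho|$, so the two moves divide $|\rho|$ by at least $J$. We can repeat this $\lfloor P/(12\ell)\rfloor$ times. For large $P$ we have $J^{-\lfloor P/(12\ell)\rfloor}<q^{2P}/2$ throughout $I$, so the block achieves its aim.

\smallskip\noindent\textbf{Step 4: bad blocks.}
Here we make no move. We subtract from $\rho$ an integer multiple $h_sM_{s+1}$, with $|h_s|\le M_s/M_{s+1}$, so that $|\rho|\le M_{s+1}$. With $q_1=q(1-\delta_1)$, there are at most $(5/q_1)^{2P}$ possibilities for $h_s$.

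\smallskip
At the end of the procedure,
\[
U=V+\sum_{s\text{ bad}}h_sM_{s+1}+\rho,\qquad|\rho|\le M_{s_*}.
\]
So each level set of $V$ has measure at most $2M_{s_*}(5/q_1)^{\delta_2r}$. Taking $\delta_2$ small gives (2).

For (1), define the absolute constant $\epsilon_0$ by $2\epsilon_0=-\int_{1/2}^{\beta_1}\log q(\beta)\,d\beta$. Multiplying the ratios in Lemma~\ref{lem:ratio} gives $M_s\le M_0e^{-2\epsilon_0r+o(r)}$ whenever $i_s>\beta_1r$. Since $M_0\le C\lambda^r$ and there are at most $r$ blocks, $|U-V|\le Be^{-\epsilon_0r}$ for large $n$ and $r$.
\end{proof}

\subsection{Inner modifications}\label{sec:inner}
The \emph{mixed difference} of a function $\varphi$ in two variables $u,v\in\{\pm1\}$ is $\sum_{u,v}uv\,\varphi$, a function of the remaining variables. The following estimate is in the spirit of Dolgopyat's method \cite{Do}: each step of a product of averaging operators gains a fixed factor in $L^2$.

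\begin{lemma}\label{lem:exp}
For each $c\in(0,1/2)$ there are $\epsilon,\eta>0$ with the following property. Let $\varphi$ be a real function of independent uniform signs $u_1,\dots,u_k,v_1,\dots,v_k$. Suppose that, for all values of the other signs, its mixed difference in $u_i,v_j$ has absolute value in $[c,1/2]$ when $i=j$, and at most $\epsilon^{j-i}$ when $i<j$. Then $|\E\,\ee(\varphi)|\le e^{-\eta k}$.
\end{lemma}

\begin{proof}
Let $\varphi[i,j]$ be $\varphi$ with $u_1,\dots,u_{i-1}$ and $v_{j+1},\dots,v_k$ set to $1$, and put
\[
\varphi_{ij}=\varphi[i,j]-\varphi[i+1,j]-\varphi[i,j-1]+\varphi[i+1,j-1].
\]
This depends only on $u_i,\dots,u_k,v_1,\dots,v_j$. It vanishes unless $u_i=v_j=-1$, and then it is a value of the mixed difference. By telescoping,
\[
\varphi=\varphi[1,0]+\varphi[k+1,k]-\varphi[k+1,0]+\sum_{i,j}\varphi_{ij}.
\]

Let $\mathcal H_j$ be the $L^2$ space of functions of $(v_1,\dots,v_j,u_{j+1},\dots,u_k)$. Define $A_j:\mathcal H_{j-1}\to\mathcal H_j$ by $A_jf=\E_{u_j}[\ee(\varphi_{jj})f]$. This operator is a direct sum of matrices
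\[
\frac12\begin{pmatrix}1&1\\1&\ee(\theta)\end{pmatrix},\qquad c\le|\theta|\le\frac12,
\]
which have norm $\cos(\pi\theta/2)$. So $\nm{A_j}\le\varrho:=\cos(\pi c/2)<1$. For $i>j$, multiplication by $\ee(\varphi_{ij})$ is a unitary operator on $\mathcal H_j$. The three boundary terms likewise give unitary operators on $\mathcal H_0$ or $\mathcal H_k$. Without the terms $i<j$, the expectation would be a matrix coefficient of a product of these operators.

For $i<j$, write $\ee(\varphi_{ij})=1+g_{ij}$, where $|g_{ij}|\le2\pi\epsilon^{j-i}$. Expand the product of these factors as a sum over sets $E$ of pairs. Given $E$, split the union of the intervals $[i,j]$, $(i,j)\in E$, into connected components. For each component $[i',j']$, merge the steps $i',\dots,j'$ and the associated factors $g_{ij}$ into one operator $\mathcal H_{i'-1}\to\mathcal H_{j'}$. It averages over $u_{i'},\dots,u_{j'}$ against a kernel bounded by $\prod\sup|g_{ij}|$, so its norm has the same bound. At least $k-\sum_E(j-i+1)$ steps are not merged. Summing over $E$ gives
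\[
|\E\,\ee(\varphi)|\le\varrho^k\prod_{i<j}\bigl(1+2\pi\epsilon^{j-i}\varrho^{-(j-i+1)}\bigr),
\]
which is at most $\varrho^{k/2}$ if $\epsilon$ is small in terms of $c$.
\end{proof}

We now define the random modification. By Lemma~\ref{lem:neutral}(2), there is an absolute integer $H_0\ge20$ such that, for large $n$ and $r$, all modifications at positions $|h|\le r/H_0$ have $|F|\le B/4$. Choose $H\in\{H_0,\dots,H_0+3\}$ with $4\mid r+H+3$. Put
\[
T_h=\frac{n-1}2\quad(n\text{ odd}),\qquad T_h=\frac{n-1+(-1)^h}2\quad(n\text{ even}).
\]
Let $x=\xo+u$ have coefficients $x_h=T_h+\varepsilon_hH$ for $|h|\le r/H$. Here $\varepsilon_h=(-1)^h$ if $4\nmid h$, and the $\varepsilon_h$ with $4\mid h$ are independent uniform signs.

For multiples of four $0<i<j\le r/H$, let $\Delta_{i,j}$ denote the mixed difference in $\varepsilon_{-i},\varepsilon_j$, and put
\[
s(i,j)=(H+2)i+(H+1)j-H-3.
\]
As the next proof shows, this is the length of the shortest conjugator that lets a carry pass from position $-i$ to position $j$.

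\begin{lemma}\label{lem:mixed}
There are absolute constants $c_2>0$ and $C_2\geq 1$ such that the following holds for large $n$ and $r$, and for all values of the other signs. Let $d=r-s(i,j)$. If $d<0$, then $\Delta_{i,j}F(x)=0$. If $d=0$, then $|\Delta_{i,j}F(x)|=\gamma$. If $d\ge0$, then
\[
c_2\lambda^d\le|\Delta_{i,j}F(x)|\le C_2\lambda^d .
\]
\end{lemma}

\begin{proof}
For $(y,k)\in S(r)\cup\{e\}$, put $\Delta(y)=\Delta_{i,j}\nm{x+y}$ and $c_h=x_h+y_h$. By subadditivity, $|\Delta(y)|\le4H$. If $|c_h-n/2|\ge5$ for some $-i<h<j$, then $x+y$ splits after $h$ and $\Delta(y)=0$. In particular $\Delta(0)=0$, so $\Delta_{i,j}F(x)=\sum_{S(r)}\Delta(y)$.

Assume now that $|c_h-n/2|<5$ for $-i<h<j$. When $\sum c_hn^h$ is converted to ordinary digits, all carries lie in $\{-1,0,1\}$, so no carry leaves these positions. Apply Lemma~\ref{lem:cut} to $x+y$ at position $j$. Of our two signs, $p_j$ depends only on $\varepsilon_j$, and $\theta_j$ only on $\varepsilon_{-i}$. Thus
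\begin{equation}\label{eq:mixed}
\Delta(y)=\Delta_{i,j}\min(\sigma_j,\tau_j).
\end{equation}

Call $y$ \emph{tame} if $y_{-i-1}$, $y_{-i}$ and $y_j$ are small. Let $I=[-i+1,j-1]$ if $y$ is tame, and $I=[-i+2,j-1]$ otherwise. On $I$, the $c_h$ are the ordinary digits. If $\Delta(y)\ne0$, then the composition of the maps $\sigma\mapsto\cl(\sigma+f_h)$ over $h\in I$ is not constant. So $|f_h|\le1$ on $I$, and no two consecutive $f_h$ are both $1$ or both $-1$. Since $f_h\equiv n-1\pmod2$, there are two possibilities:
\begin{enumerate}
\item[(a)] $c_h=T_h$ on $I$, that is, $y_h=-\varepsilon_hH$;
\item[(b)] $n$ is even and $c_h=n-1-T_h$ on $I$. Then $|y_h|=H+1$ if $4\nmid h$, and $|y_h|=H\pm1$ if $4\mid h$.
\end{enumerate}
Each possibility prescribes the digits of $y$ on $I$. In case (a), the number $s$ in Lemma~\ref{lem:pattern}(1) is $s(i,j)$ for tame $y$, and $s(i,j)-H-2$ otherwise. In case (b) it is strictly larger.

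\smallskip\noindent\textbf{Terms that are not tame.}
One of three specified digits equals some $b$ with $|b|>n/10$. Erasing it leaves an element with the same digits on $I$ and $\Lambda\le r+2-|b|$. By Lemma~\ref{lem:pattern}(1), there are $O(\lambda^{d-n/10})$ such terms, and none when $d\le0$.

\smallskip\noindent\textbf{Tame terms.}
Lemma~\ref{lem:pattern}(1) shows that $O(\lambda^d)$ of them are nonzero, which gives the upper bound. For tame $y$, no carry leaves any position in $[-i-1,j]$. By Lemma~\ref{lem:cut}, $\sigma_j$ is then nondecreasing in $\varepsilon_{-i}$, and $\tau_j$ is nonincreasing in $\varepsilon_j$. So \eqref{eq:mixed} gives $\Delta(y)\le0$, and tame terms cannot cancel each other.

Suppose further that (a) holds and $y_{-i}=y_j=0$. Then $\sigma_{-i+1}=\varepsilon_{-i}$ and $\tau_j=-\varepsilon_j$. For odd $n$ we have $f_h=0$ on $I$, so the two values of $\sigma_j$ differ by $2$. For even $n$ the $f_h$ alternate between $1$ and $-1$, so they differ by $1$. Hence $\Delta(y)=-\gamma$.

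If $d\ge1$, take the digits (a) on $[-i+1,j-1]$, zeros below them, $y_j=0$, and any admissible string of cost $d-1$ at positions $j+1,\dots,k$. This gives $m_{d-1}\ge\lambda^{d-2}$ elements $(y,k)\in S(r)$ with $\Delta(y)=-\gamma$. For large $n$ they outweigh the terms that are not tame, and the lower bound follows.

Finally, let $d\le0$ and consider a nonzero tame term. A digit of absolute value above $n/4$ would lie outside $I$ and force $\Lambda>r+2$. So $\Lambda=r$ by Lemma~\ref{lem:Lambda}. By Lemma~\ref{lem:pattern}(1), we must have $d=0$, case (a), $k=j-1$ and no other nonzero digits. This element does lie in $S(r)$, and it contributes $-\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inner}]
Only the Fourier estimate remains. Let $d\ge0$ be the largest multiple of four with $C_2|\alpha|\lambda^d\le1/2$, and let $d=0$ if there is none. Put $s=r-d$. Then $\lambda^s\ge|\alpha|\lambda^r$ and $\lambda\leq 3$. It therefore suffices to bound the expectation by $Ce^{-\eta's}$ with absolute constants, and we may assume that $s$ is large.

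By Lemma~\ref{lem:mixed}, there is an absolute $c>0$ such that
\begin{align*}
c\le|\alpha\Delta_{i,j}F(x)|&\le\tfrac12&&\text{if }s(i,j)=s,\\
|\alpha\Delta_{i,j}F(x)|&\le\lambda^{-h}&&\text{if }s(i,j)=s+h>s.
\end{align*}
When $d=0$, this uses the exact values $\gamma$ and $0$, together with $|\alpha|\le1/(2\gamma)$. Take $\epsilon$ from Lemma~\ref{lem:exp}, and an integer $J\geq 1$ with $2^{-J}\le\epsilon$.

We have $4\mid s+H+3$ and $\gcd(H+1,H+2)=1$. So the solutions of $s(i,j)=s$ in multiples of four have $i$ running through a residue class modulo $4(H+1)$. Those with $0<i\le s/(4H)$ satisfy $s/(4H)<j\le r/H$. Keeping every $J$th one, we obtain solutions $(i_1,j_1),\dots,(i_k,j_k)$ with
\[
i_k<\dots<i_1<j_1<\dots<j_k,
\]
where $k\ge c's$ for an absolute $c'>0$. For $p<p'$ we have $s(i_p,j_{p'})\ge s+J(p'-p)$. Condition on all other signs, and apply Lemma~\ref{lem:exp} to $\varphi=\alpha F(x)$, with $u_p=\varepsilon_{-i_p}$ and $v_p=\varepsilon_{j_p}$. This gives the required bound.
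\end{proof}

\end{document}
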